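\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hel}{\mathrm{H}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}

\begin{document}

\title{A computational transition at the reconstruction threshold\\ for spin-glasses on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efficient samplers for several Gibbs distributions on sparse random graphs now reach the reconstruction threshold, where the Cavity method predicts that sampling becomes hard. The rigorous evidence for hardness concerns restricted families of algorithms. We prove that, for the diluted $2$-spin glass on $G(n,d/n)$, the reconstruction threshold separates polynomial time from NP-hardness, once the sampler has to tolerate the loss of a vanishing fraction of the edges.

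Specifically, let $\kappa=d\,\E[\tanh^2 J]$, where $J$ is the random coupling, so that the threshold is at $\kappa=1$. An adversary sees the graph and the magnitudes of the couplings, inspects the signs of $n^{1-\varepsilon}$ edges, and deletes some of the inspected edges. It cannot add or strengthen any edge. For $\kappa>1$ and small $\varepsilon>0$, we show that no polynomial time algorithm samples the resulting Gibbs distribution within total variation distance $1/2$, unless $\NP=\RP$. For $\kappa<1$ and any $\varepsilon>0$, we show that a simple polynomial time algorithm achieves any prescribed inverse polynomial error, even if the adversary may also flip the inspected signs. The results hold for every $d>1$ and cover both Gaussian and $\pm\beta$ couplings.

\medskip
\noindent{\bf Key words:} spin-glass, sparse random graph, approximate sampling, reconstruction threshold, semi-random model, NP-hardness.
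\end{abstract}

\maketitle

\section{Introduction}

A central aim in the study of random constraint satisfaction problems is to connect the phase transitions of a Gibbs distribution with the complexity of sampling from it. For worst-case instances there is a model answer. On graphs of given maximum degree, the hard-core model and the antiferromagnetic Ising model can be sampled in polynomial time in the tree uniqueness region \cite{Wei,SST}, while beyond it sampling is NP-hard \cite{Sly,SS,GSV}.

For sparse random graphs, the Cavity method assigns this role to a different transition, the \emph{reconstruction threshold} \cite{KMRSZ}. With this prediction in view, Efthymiou \cite{Eft} gave a sampler for symmetric Gibbs distributions, including the diluted spin-glasses. On graphs it operates on the scale of uniqueness. Very recently, samplers for colourings, antiferromagnets and $k$-SAT have reached reconstruction \cite{GZ,GSZa,GSZb,WYYZ}.

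The other half of the prediction is less well understood. The known lower bounds concern particular Markov chains, or algorithms that are stable under perturbations of the input \cite{EMS,HPP}. Obstructions to stable algorithms do not always indicate real hardness \cite{MS,ZSSJ}. It is natural to ask whether reconstruction can be an \emph{exact} computational threshold, for all algorithms and under a standard assumption, in the way that uniqueness is.

We show that it can. We consider the $2$-spin model on $G(n,d/n)$, also known as the Viana--Bray model, and we require the sampler to withstand a mild adversary who removes a polynomially small fraction of the edges. Below the reconstruction threshold the problem is solvable in polynomial time. Above it, the problem is NP-hard.

\subsection{General Results}

\subsubsection*{The model}
Fix $d>1$ and a real random variable $J$ which is symmetric and satisfies $\E[e^{t|J|}]<\infty$ for all $t$. The inverse temperature is absorbed into $J$. Let $G=(V,E)$ be an instance of $G(n,d/n)$ and let $(J_e)_{e\in E}$ be independent copies of $J$. We regard each $J_e$ as a magnitude $|J_e|$ together with an independent, uniformly random sign. Any vector of couplings $J'\in\mathbb{R}^E$ specifies the Gibbs distribution
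\[
\mu_{J'}(\sigma)\propto\exp\Big(\sum\nolimits_{uv\in E}J'_{uv}\,\sigma_u\sigma_v\Big),\qquad \sigma\in\{\pm1\}^V .
\]
We let
\[
\theta_e=\tanh|J_e|\qquad\text{and}\qquad \kappa=d\cdot\E[\tanh^2J].
\]
The reconstruction threshold on the Poisson tree is at $\kappa=1$, the Kesten--Stigum bound \cite{EKPS,EZ23}. This is also where the high temperature phase of the model ends \cite{GT}.

\begin{definition}[Adversary]\label{def:adv}
An \emph{adversary with budget $s$} is given $G$ and all the magnitudes $|J_e|$. It inspects the signs of at most $s$ edges, which it chooses adaptively. Then it specifies new couplings $J'$ with $|J'_e|\le|J_e|$ for all $e$. For an inspected edge it chooses both the magnitude and the sign. For any other edge it chooses the magnitude, and the unseen sign is retained. The adversary may be randomised and computationally unbounded.

The adversary is \emph{deleting} if it sets $J'_e=0$ on some of the inspected edges and $J'_e=J_e$ on all remaining edges.
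\end{definition}

The sampler receives $(G,J')$. We write $\bar\mu$ for the distribution of its output.

\subsubsection*{Results}
The hardness result is in the Turing model, where the sampler reads as many binary digits of the couplings as it wishes. We call $J$ \emph{samplable} if $p$ digits of it can be generated in time polynomial in $p$, with statistical error $2^{-p}$. This holds for uniform $\pm\beta$ couplings and for $\mathcal N(0,\beta^2)$ couplings, with $\beta$ rational.

\begin{theorem}\label{thm:hard}
Suppose that $\kappa>1$ and that $J$ is samplable. There is $\varepsilon>0$ such that, unless $\NP=\RP$, no randomised polynomial time algorithm satisfies
\[
\Pr\big[\,\|\bar\mu-\mu_{J'}\|_{\tv}\le 1/2\,\big]\ge 1/2
\]
for all large $n$ and every deleting adversary with budget $n^{1-\varepsilon}$. The probability is over $G$ and the couplings.
\end{theorem}

\begin{theorem}\label{thm:alg}
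Suppose that $\kappa<1$. For every $\varepsilon\in(0,1)$ and $c>0$ there is an algorithm that performs $n^{O(1)}$ single-site updates and has the following property. With probability $1-o(1)$ over $G$ and the magnitudes, for every adversary with budget $n^{1-\varepsilon}$,
\[
\E\,\|\bar\mu-\mu_{J'}\|_{\tv}\le n^{-c}.
\]
The expectation is over the signs and the random choices of the adversary.
\end{theorem}

Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard} and Theorem~\ref{thm:alg} in Section~\ref{sec:alg}. Hardness holds for the weaker adversary and the algorithm handles the stronger one, so $\kappa=1$ is the threshold for both.

It is essential that the adversary cannot add edges. Otherwise it could write a hard instance on a small set of vertices at any temperature. Here it has to \emph{find} a hard instance inside the random one, and the theorems determine when this is possible.

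Let us also be clear about what is not proved. Theorem~\ref{thm:hard} does not assert that the unmodified random instance is hard. It excludes those samplers whose guarantee survives few deletions. Theorem~\ref{thm:alg} does not cover an adversary who reads all the signs. The critical case $\kappa=1$ is left open.

\subsection*{Related work}
For the $2$-spin model, the algorithm in \cite{Eft} requires $d\,\E|\tanh J|<1$. Glauber dynamics for this model is analysed in \cite{EZ24,LMRW,EZ26}, at inverse temperatures up to a constant fraction of the reconstruction threshold. Galanis, \v{S}tefankovi\v{c} and Zhang \cite{GSZa} sample the Ising and Potts antiferromagnets on random regular graphs throughout strict non-reconstruction. Their theorem is for the unmodified graph. The purpose of Theorem~\ref{thm:alg} is to tolerate the adversary, which is what makes Theorem~\ref{thm:hard} tight. On the negative side, the closest result is by Huang, Perkins and Potechin \cite{HPP}. It rules out stable samplers for the antiferromagnet, beyond a threshold that agrees with reconstruction as $d\to\infty$.

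Semi-random models have a long history, e.g.\ see \cite{FK}. Moitra, Perry and Wein \cite{MPW} study how an adversary affects the reconstruction threshold in community detection.

As in \cite{Sly,SS}, we reduce from {\sc Max-Cut} and we use trees inside the gadgets. We analyse the gadgets by the classical comparison of the random-cluster model with percolation \cite{Gri}. The algorithm follows the ``add and update'' paradigm of \cite{Eft}. Running Glauber dynamics on a domain that grows by one vertex at a time appears in \cite{EEGP}. Our recursion runs along self-avoiding walks, as in Weitz \cite{Wei}, and it relies on an inequality of Enflo \cite{Enf}. The nearest argument that we know is by Wang, Yin, Yu and Zhang \cite{WYYZ}, who analyse incremental Glauber dynamics for $k$-SAT by a cavity induction that exploits the random signs.

\subsection*{Notation}
Paths are self-avoiding and have a specified first vertex. The length of a path $\gamma$ is its number of edges, and $\theta_\gamma=\prod_{e\in\gamma}\theta_e$. We write $\sigma^w$ for the configuration $\sigma$ with coordinate $w$ flipped. The symbol $\|\cdot\|$ denotes the Euclidean norm or the corresponding operator norm. Throughout, $n$ is sufficiently large.

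\section{Applications}\label{sec:app}

\subsubsection*{The Gaussian $2$-spin model}
Let $J=\beta\xi$, where $\xi$ is a standard Gaussian. This is the case $k=2$ of the $k$-spin model in \cite{Eft}. Let $\beta_{\rm rec}(d)$ solve $d\,\E[\tanh^2(\beta\xi)]=1$. By Theorems~\ref{thm:hard} and~\ref{thm:alg}, sampling under deletions takes polynomial time for $\beta<\beta_{\rm rec}(d)$ and is NP-hard for rational $\beta>\beta_{\rm rec}(d)$. For large $d$ we have $\beta_{\rm rec}(d)\sim d^{-1/2}$, whereas the condition in \cite{Eft} requires $\beta=O(1/d)$.

\subsubsection*{The Ising model on small subgraphs}
The same threshold governs a problem that involves no random couplings. For the worst sublinear subgraph of $G(n,d/n)$, the computational transition occurs at $d\tanh^2\beta=1$, rather than at the uniqueness point $d\tanh\beta=1$.

\begin{theorem}\label{thm:sub}
Let $d>1$ and let $\beta>0$ be rational.
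\begin{enumerate}
\item If $d\tanh^2\beta<1$, then for all $\varepsilon\in(0,1)$ and $c>0$ there is a polynomial time algorithm which, with probability $1-o(1)$ over $G$, samples within distance $n^{-c}$ from $\mu_{J'}$ for \emph{every} $J'\in[-\beta,\beta]^E$ with at most $n^{1-\varepsilon}$ non-zero entries.
\item If $d\tanh^2\beta>1$, then there is $\varepsilon>0$ such that the following holds unless $\NP=\RP$. There is no randomised polynomial time algorithm which, for all large $n$ and with probability at least $1/2$ over $G$, samples within distance $1/2$ from the antiferromagnetic Ising model with couplings $-\beta$ on every subgraph of $G$ with at most $n^{1-\varepsilon}$ edges.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:sub} in Section~\ref{sec:appproof}.

\section{Our Approach -- High Level Description}

In this informal section, assume that $\theta_e=\theta$ for every edge, so that $\kappa=d\theta^2$.

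The hardness comes from the birthday paradox. Grow trees of depth $g$ from two vertices. Each tree has about $d^g$ leaves. If every edge is open with probability $\theta$, then about $(d\theta)^g$ leaves are joined to the root by open edges. Once $(d\theta)^g\ge\sqrt n$, with constant probability the random graph has an open edge between these two sets of leaves. The adversary keeps only those edges between the trees that push the roots towards opposite spins. This removes all frustration, and the connection probability becomes a lower bound on the strength of the interaction between the roots. We call this gadget a \emph{wire}. The requirements
\[
(d\theta)^g\ge\sqrt n\qquad\text{and}\qquad d^g\le n^{1-\Omega(1)}
\]
are compatible exactly when $d\theta^2>1$. In that case there is room for $n^{\Omega(1)}$ disjoint wires, which suffice to encode {\sc Max-Cut}.

For the algorithm, we show that Glauber dynamics forgets whether it was started from the Gibbs distribution conditioned on $\sigma_v=+1$ or on $\sigma_v=-1$. We use only one property of the dynamics: after polynomially many steps, its law hardly depends on any single initial spin. We bound the information about $\sigma_v$ that is retained by \emph{any} kernel with this property, in terms of the same quantity at the neighbours of $v$.

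When the signs at $v$ are random, the contributions of the neighbours add in $\ell^2$. Over $r$ steps this gives the factor $\theta^rd^{r/2}=\kappa^{r/2}$. Near the inspected edges they only add in $\ell^1$. However, that region has sublinear size, and so it is extremely sparse. We show that its matrix of length-$r$ paths has norm about $d^{r/2}$, rather than $d^r$. Thus the factor $\kappa^{r/2}$ appears a second time.

\subsection{Plan of the Analysis}
Section~\ref{sec:hard} contains the reduction and is independent of the later sections. In Section~\ref{sec:alg} we describe the algorithm and derive Theorem~\ref{thm:alg} from Proposition~\ref{prop:decay}. We establish the recursion in Section~\ref{sec:rec} and use it to prove Proposition~\ref{prop:decay} in Section~\ref{sec:decay}. Two standard estimates are proved in the appendix.

\section{The Reduction -- Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

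We use the following result \cite{BK}. There is a constant $\gamma_0>0$ such that, given a cubic graph $F$ on $N$ vertices and an integer $m$, it is NP-hard to distinguish ${\rm maxcut}(F)\ge m$ from ${\rm maxcut}(F)\le m-\gamma_0N$.

In this section we also allow the antiferromagnet, i.e., $J=-\beta$ with probability one.

\begin{proposition}\label{prop:embed}
Suppose that $\kappa>1$. There is $\varepsilon>0$ such that for every cubic graph $F$ on $N\le n^{\varepsilon}$ vertices there is a deleting adversary with budget $n^{1-\varepsilon}$, running in polynomial time given $F$, with the following property. With probability at least $9/10-o(1)$, it identifies $V(F)$ with $N$ vertices of $G$, called \emph{hubs}, so that
\begin{enumerate}
\item after the deletions, the components that contain hubs have at most $n^{1-\varepsilon}$ edges in total;
\item under $\mu_{J'}$, with probability at least $1-2^{-N}$, the spins of the hubs specify a cut of $F$ of size greater than ${\rm maxcut}(F)-\gamma_0N$.
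\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that the sampler exists. Given $(F,m)$ with $N$ large, set $n=N^{\lceil1/\varepsilon\rceil}$. Generate $G$ and the couplings, to the polynomial precision that the sampler can read. Apply the adversary of Proposition~\ref{prop:embed} and run the sampler. Accept if the output induces on the hubs a cut of size greater than $m-\gamma_0N$.

If ${\rm maxcut}(F)\le m-\gamma_0N$, we never accept. Suppose that ${\rm maxcut}(F)\ge m$. With probability at least $2/5-o(1)$, the adversary succeeds and $\|\bar\mu-\mu_{J'}\|_{\tv}\le1/2$. On this event we accept with probability at least $1/2-2^{-N}$. Hence we accept with probability at least $1/6$, and $\NP=\RP$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:embed}.

\subsection{The parameters}
So that the adversary reads only finitely many digits, round $\tanh|J_e|$ down to a rational number that depends on a bounded number of digits of $|J_e|$ and takes finitely many values. A sufficiently fine rounding keeps $\kappa>1$. In this section, $\theta_e$ and $\kappa$ refer to the rounded values. Let $\theta_1,\theta_2,\dots$ be independent copies of $\theta_e$.

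\begin{lemma}\label{lem:param}
There are an integer $\ell\ge1$ and $\tau\in(0,1)$ such that $b=d^\ell\Pr[\theta_1\cdots\theta_\ell\ge\tau]$ satisfies $b\tau^2>1$.
\end{lemma}

\begin{proof}
Otherwise, for every $\ell$ we would have
\[
\kappa^\ell=\int_0^12\tau\, d^\ell\Pr[\theta_1\cdots\theta_\ell\ge\tau]\,d\tau\le\int_0^12\tau\min\{d^\ell,\tau^{-2}\}\,d\tau=1+\ell\log d .
\]
This is false for large $\ell$.
\end{proof}

Since $b\tau>\sqrt b>1$, we can fix a rational $a$ with
\begin{equation}\label{eq:a}
\frac1{2\log(b\tau)}<a<\frac1{\log b}.
\end{equation}
Set $g=\lceil a\log n\rceil$ and $\varepsilon=(1-a\log b)/3$, so that $b^g=O(n^{1-3\varepsilon})$. Let $n'=n-\lfloor n^{1-3\varepsilon/2}\rfloor$. Finally, $k$ is a large integer constant which we choose at the end.

\subsection{The adversary}
The adversary first explores $G$, without looking at any sign. Initially all vertices are undiscovered. To \emph{expand} a discovered vertex $x$, it examines the pairs between $x$ and the $n'$ undiscovered vertices of smallest index. The neighbours that it finds become the children of $x$ and are discovered. If fewer than $n'$ vertices are undiscovered, it aborts. The construction has four steps.

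\begin{enumerate}
\item \emph{Hubs.} Repeatedly discover and expand the first undiscovered vertex. If it has at least $3k$ children, call it a hub and call its first $3k$ children \emph{ports}. Stop when there are $N$ hubs, and identify them with $V(F)$. For each edge $f=uv$ of $F$, match $k$ ports of $u$ with $k$ ports of $v$, using every port once.
\item \emph{Trees.} Grow a tree from each port in turn. Generation $0$ consists of the port. Below each vertex $x$ of generation $i<g$, explore $\ell$ levels. Generation $i+1$ consists of those descendants at depth $\ell$ below such an $x$ whose path $\gamma$ from $x$ has $\theta_\gamma\ge\tau$. The vertices of generation $g$ are called \emph{leaves}. They are never expanded.
\item \emph{Wires.} Consider two matched ports. An edge of $G$ between a leaf of one tree and a leaf of the other determines a path between the two hubs. Call the edge a \emph{link} if this path has an odd number of negative signs. The \emph{wire} consists of the two hub-to-port edges, the two trees and the links.
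\item \emph{Deletions.} Delete every edge that is incident to a discovered vertex and lies in no wire.
\end{enumerate}

For steps (3) and (4), the adversary inspects all the edges incident to discovered vertices. If there are more than $n^{1-\varepsilon}$ of them, it aborts instead. An adversary that aborts changes nothing.

No pair of vertices is examined twice in steps (1) and (2), and a pair of leaves is not examined at all. Hence, until it aborts, the construction can be coupled to agree with an \emph{ideal} one which has an unlimited supply of vertices. There, each expansion creates ${\rm Bin}(n',d/n)$ children, each pair of leaves is adjacent with probability $d/n$, and each edge receives a fresh coupling, all independently. In particular, the ideal wires are independent and identically distributed, and their law does not depend on $k$.

In the ideal construction, each trial of step (1) succeeds with probability bounded away from zero. So this step discovers $O(N)$ vertices in expectation. Generation $i$ of a tree has expected size at most $b^i$. So step (2) discovers $O(Nb^g)=O(n^{1-2\varepsilon})$ vertices in expectation. By Markov's inequality, with probability $1-o(1)$ at most $n-n'$ vertices are discovered. Also, with probability $1-o(1)$ the maximum degree of $G$ is at most $\log n$. Therefore the adversary aborts with probability $o(1)$, and otherwise property (1) of Proposition~\ref{prop:embed} holds. From now on we work with the ideal construction.

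\subsection{The strength of a wire}

\begin{lemma}\label{lem:wire}
Let $W$ be a wire with hubs $u,v$. Summing its Gibbs weight over the spins of all its other vertices gives a constant multiple of $\exp(-\phi(W)\sigma_u\sigma_v)$, where $\phi(W)\ge0$. Furthermore,
\[
\E[\phi(W)]\ge c_0\qquad\text{and}\qquad\E[\phi(W)^2]\le\E[J^2],
\]
for a constant $c_0>0$ that depends on neither $k$ nor $n$.
\end{lemma}

\begin{proof}
The sum is invariant under flipping both hubs, so it has the stated form for some real $\phi(W)$. Without its links, $W$ consists of two trees, one containing $u$ and one containing $v$. Choose $\chi:V(W)\to\{\pm1\}$ with $\chi_u=1$ and $\chi_v=-1$, such that $\chi_x\chi_y$ equals the sign of $xy$ for every tree edge. By the definition of a link, $\chi_x\chi_y$ equals the sign of $xy$ for every link, too. Hence the substitution $\sigma_x\mapsto\chi_x\sigma_x$ turns $W$ into a ferromagnet, and $\tanh\phi(W)$ is the expectation of $\sigma_u\sigma_v$ in this ferromagnet. The hub $u$ lies on a single edge $e$ of $W$, so $|\phi(W)|\le|J_e|$. This gives the bound on the second moment.

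In a ferromagnet, the expectation of $\sigma_u\sigma_v$ is the probability that $u$ and $v$ are connected in the random-cluster model with $q=2$ and $p_e=1-e^{-2|J_e|}$. In that model, given the other edges, $e$ is open with probability at least $p_e/(2-p_e)=\tanh|J_e|\ge\theta_e$; see \cite[Chapters 1 and 3]{Gri}. So, let each edge $e$ of $W$ be open independently with probability $\theta_e$. Then
\[
\tanh\phi(W)\ge\Pr[u\text{ and }v\text{ are joined by an open path}\mid W].
\]
In particular $\phi(W)\ge\tanh\phi(W)\ge0$. It remains to bound the unconditional probability of an open path.

In one of the two trees, let $Z_i$ count the vertices of generation $i$ that are joined to the port by open edges. This is a Galton--Watson process whose offspring distribution has bounded second moment and mean
\[
\bar m=(dn'/n)^\ell\;\E\big[\theta_1\cdots\theta_\ell\cdot\mathbf 1\{\theta_1\cdots\theta_\ell\ge\tau\}\big]\ge(1-o(1))\,b\tau .
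\]
Since $\bar m$ is bounded away from one, we have $\E[Z_g^2]\le C\bar m^{2g}$ for a constant $C$. By \eqref{eq:a} we have $\bar m^g/2\ge\sqrt n$. The Paley--Zygmund inequality gives $\Pr[Z_g\ge\sqrt n]\ge1/(4C)$.

Suppose that this event occurs in both trees. Then there are at least $n$ pairs of leaves joined to the two ports by open edges. Each pair is an open link, independently, with probability at least $d\,\E[\theta_1]/(2n)$. Indeed, for symmetric $J$ the sign of the edge is the required one with probability $1/2$. For the antiferromagnet it is always the required one, as the path between the hubs has odd length $2\ell g+3$. Accounting also for the two hub-to-port edges, we can take
\[
c_0=\E[\theta_1]^2\,(4C)^{-2}\big(1-e^{-d\,\E[\theta_1]/2}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
It remains to verify property (2). For an edge $f$ of $F$, let $Y_f$ be the sum of $\phi(W)$ over its $k$ wires. After the deletions, the wires meet only at the hubs and are disconnected from the rest of the graph. Hence the marginal of $\mu_{J'}$ at the hubs is proportional to
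\[
\exp\Big(2\sum\nolimits_{f\text{ is cut by }\sigma}Y_f\Big).
\]
Let $\bar\phi=\E[\phi(W)]$. By Lemma~\ref{lem:wire} and independence, $\E|Y_f-k\bar\phi|\le\sqrt{k\E[J^2]}$. There are $3N/2$ edges in $F$. So, with probability at least $9/10$,
\[
\sum\nolimits_f|Y_f-k\bar\phi|\le15N\sqrt{k\E[J^2]} .
\]
On this event, the weight of any cut of size at most ${\rm maxcut}(F)-\gamma_0N$, divided by the weight of a maximum cut, is at most
\[
\exp\Big(-2kc_0\gamma_0N+30N\sqrt{k\E[J^2]}\Big).
\]
Choose the constant $k$ so large that this is at most $4^{-N}$. The proposition follows by summing over the at most $2^N$ such cuts.
\end{proof}

\section{The Sampling Algorithm -- Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

Let $V=\{v_1,\dots,v_n\}$ and $U_i=\{v_1,\dots,v_i\}$. The algorithm has a single parameter $T$.

\medskip
\noindent{\bf Algorithm.} Start with $\sigma_v=+1$ for all $v$. For $i=1,\dots,n$, repeat the following $T$ times: choose $w\in U_i$ uniformly at random, and resample $\sigma_w$ from $\mu_{J'}$ conditional on all the other spins. At the end, output $\sigma$.

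\subsection{The setting}
Fix $G$ and the magnitudes. Condition on the random choices of the adversary and on the signs that it sees. This determines the set $S$ of inspected edges, the couplings $J'_e$ for $e\in S$, and all the magnitudes $a_e=|J'_e|$. The signs outside $S$ remain independent and uniform. In Sections~\ref{sec:alg}--\ref{sec:decay}, the expectation $\E$ refers to these signs. We let
\[
A(v)=\sum\nolimits_{e\ni v}|J_e|\qquad\text{and}\qquad\omega(v)=2^{(\deg(v)+1)/2}\,e^{2A(v)} .
\]
Like $\theta_e$, these quantities are defined from the original magnitudes, so they do not depend on the adversary.

For $U\subseteq V$ and external fields $h\in\mathbb{R}^U$, let $\mu_{U,h}$ be the distribution on $\{\pm1\}^U$ given by
\[
\mu_{U,h}(\sigma)\propto\exp\Big(\sum\nolimits_{uv\in E,\ u,v\in U}J'_{uv}\sigma_u\sigma_v+\sum\nolimits_{u\in U}h_u\sigma_u\Big).
\]
For such a distribution $\mu$, we write $\mu^{v,\pm}$ for $\mu$ conditional on $\sigma_v=\pm1$.

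We use the Hellinger distance $\Hel(P,Q)=\|\sqrt P-\sqrt Q\|$ between distributions on a finite set. Recall that $\|P-Q\|_{\tv}\le\Hel(P,Q)\le\sqrt2$. Also, $\Hel^2$ is jointly convex, it is subadditive over product measures, and it does not increase when the same Markov kernel is applied to both arguments.

\subsection{Roughness and leakage}

\begin{definition}
Let $\mu=\mu_{U,h}$, and let $K$ be a Markov kernel from $\{\pm1\}^U$ to a finite set. Its \emph{roughness} $R_\mu(K)\ge0$ is given by
\[
R_\mu(K)^2=\sum\nolimits_{w\in U}\sum\nolimits_\sigma\mu(\sigma)\,\Hel^2\big(K(\sigma),K(\sigma^w)\big).
\]
For $v\in U$ and $\eta>0$, the \emph{leakage} at $v$ is
\[
L_\mu(v,\eta)=\sup\big\{\Hel(\mu^{v,+}K,\ \mu^{v,-}K)\ :\ R_\mu(K)\le\eta\big\}.
\]
Finally, we let $\lambda(U,v,\eta)=\sup_{h\in\mathbb{R}^U}\big(\E[L_{\mu_{U,h}}(v,\eta)^2]\big)^{1/2}$.
\end{definition}

The order of the quantifiers matters. The kernel may depend on the random signs, but the fields may not.

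Let $\mu_i$ be $\mu_{J'}$ conditional on all the spins outside $U_i$ being $+1$. Let $P_i$ be the kernel of one update at stage $i$.

\begin{lemma}\label{lem:smooth}
For all $i$ and $T\ge1$ we have $R_{\mu_i}(P_i^T)^2\le4n^2\,T^{-1}\max_ve^{2A(v)}$.
\end{lemma}

\begin{proposition}\label{prop:decay}
Let $\kappa<1$, $\varepsilon\in(0,1)$ and $c>0$. There is a constant $C_0$ such that the following holds with probability $1-o(1)$ over $G$ and the magnitudes. We have $\max_ve^{2A(v)}\le n^3$. Furthermore, for every $S$ with $|S|\le n^{1-\varepsilon}$, all signs on $S$, all $a_e\le|J_e|$, all $v\in U\subseteq V$ and all $\eta>0$,
\[
\lambda(U,v,\eta)\le n^{-c-2}+n^{C_0}\eta .
\]
\end{proposition}

Lemma~\ref{lem:smooth} is proved in Appendix~\ref{app:smooth} and Proposition~\ref{prop:decay} in Section~\ref{sec:decay}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Work on the event in Proposition~\ref{prop:decay}. Let $\eta=n^{-C_0-c-2}$ and $T=\lceil4n^5/\eta^2\rceil$. By Lemma~\ref{lem:smooth}, we have $R_{\mu_i}(P_i^T)\le\eta$ for all $i$.

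The algorithm starts exactly at $\mu_0$, and $\mu_{i-1}=\mu_i^{v_i,+}$. Also, $\mu_i=\mu_iP_i^T$ is a mixture of $\mu_i^{v_i,+}P_i^T$ and $\mu_i^{v_i,-}P_i^T$. Since kernels do not increase total variation distance,
\[
\|\bar\mu-\mu_{J'}\|_{\tv}\le\sum\nolimits_i\|\mu_{i-1}P_i^T-\mu_i\|_{\tv}\le\sum\nolimits_iL_{\mu_i}(v_i,\eta).
\]
Now $\mu_i=\mu_{U_i,h}$, where $h$ is determined by the edges that leave $U_i$. Their signs are independent of the signs inside $U_i$. Hence $\E[L_{\mu_i}(v_i,\eta)]\le\lambda(U_i,v_i,\eta)\le2n^{-c-2}$. The theorem follows by summing over $i$ and averaging over what the adversary has seen and chosen.
\end{proof}

\section{A Recursion for the Leakage}\label{sec:rec}

\begin{proposition}\label{prop:rec}
Let $v\in U$ have neighbours $u_1,\dots,u_D$ in $U$. Then
\[
\lambda(U,v,\eta)\le\omega(v)\eta+\Big(\sum\nolimits_{i=1}^D\big[\theta_{vu_i}\cdot\lambda\big(U\setminus\{v\},u_i,\omega(v)\eta\big)\big]^p\Big)^{1/p}
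\]
holds with $p=1$. If no edge at $v$ belongs to $S$, then it also holds with $p=2$.
\end{proposition}

We need two inequalities, both with their exact constants. The first one is Enflo's inequality \cite{Enf}. For a function $\Phi$ from $\{\pm1\}^D$ to a Euclidean space, and for uniformly random $s$,
\begin{equation}\label{eq:enflo}
\E_s\|\Phi(s)-\Phi(-s)\|^2\le\sum\nolimits_{i=1}^D\E_s\|\Phi(s)-\Phi(s^i)\|^2 .
\end{equation}
Indeed, in terms of the Fourier coefficients, the left side is $4\sum_{|I|\text{ odd}}\|\hat\Phi(I)\|^2$ and the right side is $4\sum_I|I|\,\|\hat\Phi(I)\|^2$. The second inequality describes the effect of a single edge.

\begin{lemma}\label{lem:edge}
For distributions $P,Q$ and $y\in\mathbb{R}$, let $M_y=(e^yP+e^{-y}Q)/(2\cosh y)$. For every $a\ge0$,
\[
\Hel(M_{y+a},M_{y-a})\le\tanh(a)\cdot\Hel(P,Q).
\]
\end{lemma}

\begin{proof}
We prove the inequality pointwise. Suppose that $P$, $Q$ and $M_{y\pm a}$ give a point masses $p^2$, $q^2$ and $m_\pm$, where $p,q\ge0$ and $p+q>0$. Let $z=\cosh(y+a)\cosh(y-a)=\cosh^2a+\sinh^2y$. By Cauchy--Schwarz,
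\[
(e^{a}p+e^{-a}q)^2\le(e^{y+a}p^2+e^{-y-a}q^2)(e^{a-y}+e^{y-a})=4z\,m_+ .
\]
Similarly, $(e^{-a}p+e^aq)^2\le4z\,m_-$. Hence $\sqrt{m_+}+\sqrt{m_-}\ge(p+q)\cosh(a)/\sqrt z$. On the other hand,
\[
m_+-m_-=\tfrac12\big(\tanh(y+a)-\tanh(y-a)\big)(p^2-q^2)=(p^2-q^2)\sinh(a)\cosh(a)/z .
\]
Dividing, we get $|\sqrt{m_+}-\sqrt{m_-}|\le|p-q|\sinh(a)/\sqrt z\le|p-q|\tanh a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Fix $h\in\mathbb{R}^U$. Abbreviate $a_i=a_{vu_i}$, $\theta_i=\theta_{vu_i}$, $A=A(v)$ and $\omega=\omega(v)$. For the moment, fix all the signs inside $U\setminus\{v\}$.

For $s\in\{\pm1\}^D$, let $\mu_s$ be the distribution $\mu_{U,h}$ when each edge $vu_i$ has sign $s_i$. For $x\in\{-1,0,1\}^D$, let $\nu_x=\mu_{U\setminus\{v\},h^x}$, where $h^x$ is obtained from $h$ by adding $x_ia_i$ to the field at each $u_i$. Under $\mu_s^{v,\pm}$, the spins in $U\setminus\{v\}$ have distribution $\nu_{\pm s}$. The unnormalised weights of $\nu_x$ and $\nu_{x'}$ are within a factor $e^{2A}$ of each other, so $\nu_x\le e^{4A}\nu_{x'}$ for all $x,x'$.

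For every $s$, take any kernel $K_s$ with $R_{\mu_s}(K_s)\le\eta$.

\smallskip
\emph{Step 1: removing $v$.} Choose a spin $z=z(s)$ with $\mu_s(\sigma_v=z)\ge1/2$. For a configuration $\tau$ on $U\setminus\{v\}$, set $K'_s(\tau)=K_s(z,\tau)$. For every $x$ we have
\[
\nu_x(\tau)\le e^{4A}\nu_{zs}(\tau)\le2e^{4A}\mu_s(z,\tau).
\]
This implies that $R_{\nu_x}(K'_s)^2\le2e^{4A}\eta^2$. By convexity, it also implies that
\[
\Hel^2\big(\mu_s^{v,-z}K_s,\ \nu_{-zs}K'_s\big)\le\sum\nolimits_\tau\nu_{-zs}(\tau)\,\Hel^2\big(K_s(-z,\tau),K_s(z,\tau)\big)\le2e^{4A}\eta^2 .
\]
Since $\mu_s^{v,z}K_s=\nu_{zs}K'_s$, the triangle inequality gives
\begin{equation}\label{eq:step1}
\Hel(\mu_s^{v,+}K_s,\ \mu_s^{v,-}K_s)\le\omega\eta+\Hel(\nu_sK'_s,\ \nu_{-s}K'_s).
\end{equation}

\emph{Step 2: one kernel for all the signs.} Let $K^*(\tau)$ be the product of the distributions $K'_s(\tau)$ over all $s\in\{\pm1\}^D$. By subadditivity, for every $x$,
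\begin{equation}\label{eq:step2}
R_{\nu_x}(K^*)^2\le2^{D+1}e^{4A}\eta^2\le(\omega\eta)^2 .
\end{equation}
Define the vector $\Phi(s)=\sqrt{\nu_sK^*}$. Each $K'_s$ is a marginal of $K^*$, so \eqref{eq:step1} yields
\begin{equation}\label{eq:step2b}
\Hel(\mu_s^{v,+}K_s,\ \mu_s^{v,-}K_s)\le\omega\eta+\|\Phi(s)-\Phi(-s)\| .
\end{equation}

\emph{Step 3: changing one sign.} Given $s$ and $i$, let $x$ be $s$ with its $i$-th coordinate set to zero. Let $L_i(s)=L_{\nu_x}(u_i,\omega\eta)$. The distributions $\nu_s$ and $\nu_{s^i}$ arise from $\nu_x$ by adding the fields $\pm a_i$ at $u_i$. This changes the marginal of $u_i$, but not the distributions conditional on its spin. Hence $\nu_sK^*$ and $\nu_{s^i}K^*$ are the mixtures $M_{y\pm a_i}$ of $P=\nu_x^{u_i,+}K^*$ and $Q=\nu_x^{u_i,-}K^*$, for some $y$. Lemma~\ref{lem:edge} and \eqref{eq:step2} give
\begin{equation}\label{eq:step3}
\|\Phi(s)-\Phi(s^i)\|\le\theta_i\,L_i(s).
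\end{equation}
Note that $L_i(s)$ does not depend on the choice of the kernels. Also, for fixed $s$ the fields $h^x$ are deterministic. So, averaging over the signs inside $U\setminus\{v\}$,
\begin{equation}\label{eq:step3b}
\big(\E[L_i(s)^2]\big)^{1/2}\le\lambda(U\setminus\{v\},u_i,\omega\eta)\qquad\text{for every } s .
\end{equation}

\emph{Step 4: conclusion.} For $p=1$, pass from $s$ to $-s$ by flipping the coordinates in order. Let $s_{(i)}$ be the vector just before the $i$-th flip. Combining \eqref{eq:step2b} with \eqref{eq:step3}, and taking the supremum over the kernels, we get for every $s$ that
\[
L_{\mu_s}(v,\eta)\le\omega\eta+\sum\nolimits_i\theta_iL_i(s_{(i)}).
\]
If no edge at $v$ is in $S$, then $s$ is uniform and independent of the other signs. We combine \eqref{eq:step2b} and \eqref{eq:step3} with \eqref{eq:enflo} instead. The kernels $K_s$ can be optimised separately for each $s$, so we get
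\[
\big(\E_s[L_{\mu_s}(v,\eta)^2]\big)^{1/2}\le\omega\eta+\Big(\sum\nolimits_i\theta_i^2\,\E_s[L_i(s)^2]\Big)^{1/2}.
\]
In both cases, take the $L^2$ norm over the signs inside $U\setminus\{v\}$, and apply Minkowski's inequality and \eqref{eq:step3b}. The resulting bound does not depend on $h$, nor on $s$ in the first case. This proves the proposition.
\end{proof}

\section{Decay of the Leakage -- Proof of Proposition~\ref{prop:decay}}\label{sec:decay}

Set $C_1=10\log(2e^4d^3)$ and $r=\lceil\varepsilon\log n/(4C_1)\rceil$. With $\gamma$ ranging over the paths of $G$, let
\[
Q_j=\max_{v}\sum_{\gamma\text{ of length }j\text{ from }v}\theta_\gamma^2\qquad\text{and}\qquad W_t=\sum_{\gamma\text{ with at most }t\text{ vertices}}\ \prod_{v\in\gamma}\omega(v).
\]

\begin{lemma}\label{lem:graph}
Let $\kappa<1$. There are constants $\delta,C_2>0$ such that with probability $1-o(1)$ the following hold.
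\begin{enumerate}
\item[(P1)] Every set of $m\le n^{1-\varepsilon/2}$ vertices spans at most $(1+\frac1{5r})m$ edges.
\item[(P2)] Every ball of radius $2r$ contains at most $n^{\varepsilon/3}$ vertices.
\item[(P3)] $Q_j\le(\log n)^3$ for $0\le j\le r$, and $Q_j\le n^{-\delta}$ for $r/2\le j\le r$.
\item[(P4)] $W_t\le n^2C_2^t$ for all $t\ge1$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:graph} is proved in Appendix~\ref{app:graph}. For the rest of this section we assume (P1)--(P4). The next lemma controls the region where the adversary has acted, whatever the signs are there.

\begin{lemma}\label{lem:small}
Let $\Gamma$ be a subgraph of $G$ on at most $n^{1-\varepsilon/2}$ vertices. Let $M_\Gamma(v,u)$ be the sum of $\theta_\gamma$ over the paths of length $r$ from $v$ to $u$ in $\Gamma$. Then
\[
\|M_\Gamma\|\le2\sum\nolimits_{j=0}^r\sqrt{Q_jQ_{r-j}}\le2(r+1)(\log n)^{3/2}n^{-\delta/2}.
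\]
\end{lemma}

\begin{proof}
Take $5r$ copies of every edge of $\Gamma$. By (P1) and Hall's theorem, we can assign each copy to one of its endpoints so that no vertex receives more than $5r+1$ copies. The assignment is a bipartite multigraph between $E(\Gamma)$ and $V(\Gamma)$ with maximum degree at most $5r+1$. By K\"onig's edge colouring theorem, it splits into $5r+1$ matchings. Every edge of $\Gamma$ is matched in all but one of them.

For each matching, orient every matched edge away from its assigned endpoint. This gives $5r+1$ partial orientations of $\Gamma$, with all out-degrees at most one. Any path of length $r$ is fully oriented in at least $4r+1$ of them, i.e., in more than half.

Fix one of these orientations. Let $B_j(v,z)=\theta_\gamma$ if there is a directed path $\gamma$ of length $j$ from $v$ to $z$, and let $B_j(v,z)=0$ otherwise. Every row of $B_j$ has at most one non-zero entry. So $B_j^{\top}B_j$ is diagonal with entries at most $Q_j$, and $\|B_j\|\le\sqrt{Q_j}$.

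Since no vertex has two outgoing edges, a fully oriented path consists of two directed paths into a common vertex. Their lengths are $j$ and $r-j$, for some $0\le j\le r$. Therefore $M_\Gamma$ is entrywise at most twice the average, over the orientations, of $\sum_jB_jB_{r-j}^{\top}$. All these matrices are non-negative, which gives the first inequality. The second one follows from (P3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
By (P4) we have $e^{2A(v)}\le W_1\le n^3$ for all $v$.

Let $p(v)=1$ if $v$ is an endpoint of an edge in $S$, and $p(v)=2$ otherwise. Define $\alpha_0(U,v)=\sqrt2$, $\zeta_0(U,v)=0$ and
\begin{align*}
\alpha_{t+1}(U,v)&=\Big(\sum\nolimits_u\big[\theta_{vu}\,\alpha_t(U\setminus\{v\},u)\big]^{p(v)}\Big)^{1/p(v)},\\
\zeta_{t+1}(U,v)&=\omega(v)\Big(1+\sum\nolimits_u\zeta_t(U\setminus\{v\},u)\Big),
\end{align*}
where $u$ ranges over the neighbours of $v$ in $U$. By Proposition~\ref{prop:rec} and induction on $t$, we have $\lambda(U,v,\eta)\le\alpha_t(U,v)+\zeta_t(U,v)\,\eta$ for all $\eta>0$. Unrolling the definition shows that $\zeta_t(U,v)\le W_t$. Letting $x_t(v)=\max_{U\ni v}\alpha_t(U,v)$, we obtain
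\begin{equation}\label{eq:unroll}
\lambda(U,v,\eta)\le x_t(v)+W_t\,\eta .
\end{equation}

We show that the vector $x_t$ contracts in Euclidean norm every $r$ steps. Call a vertex \emph{near} if it is within distance $r$ of an endpoint of an edge in $S$, and \emph{far} otherwise.

For a far vertex $v$, the first $r$ steps of the recursion all have $p=2$. So
\[
x_{t+r}(v)^2\le\sum\nolimits_u\ \sum\nolimits_{\gamma\text{ of length }r\text{ from }v\text{ to }u}\theta_\gamma^2\,x_t(u)^2 .
\]
Summing over $v$ and reversing the paths, the far vertices contribute at most $Q_r\|x_t\|^2$ to $\|x_{t+r}\|^2$.

Let $\Gamma$ be the subgraph induced by the vertices within distance $2r$ of an endpoint of an edge in $S$. By (P2) it has at most $2n^{1-\varepsilon}n^{\varepsilon/3}\le n^{1-\varepsilon/2}$ vertices. Every path of length $r$ from a near vertex $v$ lies in $\Gamma$. Since the $\ell^2$ norm is at most the $\ell^1$ norm,
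\[
x_{t+r}(v)\le\sum\nolimits_uM_\Gamma(v,u)\,x_t(u).
\]
So the near vertices contribute at most $\|M_\Gamma\|^2\|x_t\|^2$. By (P3) and Lemma~\ref{lem:small},
\[
\|x_{t+r}\|^2\le\big(Q_r+\|M_\Gamma\|^2\big)\|x_t\|^2\le n^{-\delta/2}\|x_t\|^2 .
\]

Take $t=r\lceil4(c+3)/\delta\rceil=O(\log n)$. Since $\|x_0\|^2=2n$, we get $x_t(v)\le n^{-c-2}$ for all $v$. By (P4) we have $W_t\le n^{C_0}$ for a constant $C_0$. The proposition follows from \eqref{eq:unroll}.
\end{proof}

\section{Proof of the Result in Section~\ref{sec:app}}\label{sec:appproof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For (1), apply Theorem~\ref{thm:alg} with $J$ uniform on $\{\pm\beta\}$. Given $J'$, consider the adversary that inspects the support of $J'$, writes the prescribed couplings there, and gives magnitude zero to all other edges. The outcome does not depend on the signs, so the bound in expectation holds deterministically. The event in Theorem~\ref{thm:alg} is the same for all adversaries.

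For (2), apply Proposition~\ref{prop:embed} with $J=-\beta$. By property (1), the components that contain the hubs form a subgraph of $G$ with at most $n^{1-\varepsilon}$ edges. The Ising model on this subgraph has the same marginal at the hubs as $\mu_{J'}$. Run the sampler on it and conclude as in the proof of Theorem~\ref{thm:hard}.
\end{proof}

\appendix
\section{Proofs of Two Standard Estimates}

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Write $\mu=\mu_i$, $P=P_i$, $U=U_i$ and $A=\max_vA(v)$. For $f\ge0$, let $\Ent f=\mu[f\log f]-\mu[f]\log\mu[f]$. Let $\mu_w$, $\Var_w$ and $\Ent_w$ denote expectation, variance and entropy conditional on all the spins other than $\sigma_w$. The two conditional probabilities of $\sigma_w$ have product at least $1/(4\cosh^2A)\ge e^{-2A}/4$. The standard inequality $\Ent_wf\ge\Var_w\sqrt f$ gives
\[
\Ent f-\Ent(\mu_wf)=\mu[\Ent_wf]\ge\frac{e^{-2A}}4\sum\nolimits_\sigma\mu(\sigma)\big(\sqrt{f(\sigma)}-\sqrt{f(\sigma^w)}\big)^2 .
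\]
Since $Pf$ is the average of $\mu_wf$ over $w\in U$, and $\Ent$ is convex,
\[
\sum\nolimits_{w\in U}\sum\nolimits_\sigma\mu(\sigma)\big(\sqrt{f(\sigma)}-\sqrt{f(\sigma^w)}\big)^2\le4ne^{2A}\big(\Ent f-\Ent(Pf)\big).
\]
Apply this to $f_{\tau,t}(\sigma)=P^t(\sigma,\tau)/\mu(\tau)$, which satisfies $Pf_{\tau,t}=f_{\tau,t+1}$, and average over $\tau\sim\mu$. The left side becomes $R_\mu(P^t)^2$. Summing over $t<T$, we get
\[
\sum\nolimits_{t<T}R_\mu(P^t)^2\le4ne^{2A}\sum\nolimits_\tau\mu(\tau)\log(1/\mu(\tau))\le4n^2e^{2A}.
\]
Applying $P$ does not increase Hellinger distances, so $R_\mu(P^t)$ is non-increasing in $t$. The lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:graph}}\label{app:graph}
Here the expectations are over $G$ and the magnitudes.

\smallskip
\emph{Property (P1).} For $m\le n^{1-\varepsilon/2}$, let $l=\lfloor(1+\frac1{5r})m\rfloor+1$. Then $l\le3m$ and $l-m\ge\frac12+\frac m{10r}$. Also, $m/n\le e^{-C_1r}$. The probability that some $m$ vertices span at least $l$ edges is at most
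\[
\Big(\frac{en}m\Big)^m\Big(\frac{edm}n\Big)^l\le\Big(\frac mn\Big)^{1/2}\Big(e^4d^3\,(m/n)^{1/(10r)}\Big)^m\le\Big(\frac mn\Big)^{1/2}2^{-m}.
\]
The sum over $m$ is $O(n^{-1/2})$.

We record a consequence of (P1): every ball of radius $r$ spans at most one cycle, and this cycle has length at most $2r+1$. Indeed, suppose that the ball spans two edges outside its breadth-first search tree. Together with the tree paths from their endpoints to the centre, they give $m\le4r+1$ vertices that span at least $m+1$ edges. This contradicts (P1).

\smallskip
\emph{An auxiliary bound.} Let the edges carry i.i.d.\ marks $z_e\in[0,1]$ with $d\,\E[z_e]<1$, and let $z_\gamma=\prod_{e\in\gamma}z_e$. Fix $t>0$ with $d\,\E[z_e](e^t-1)\le t$. Run a breadth-first search from $v$, either in $G$ or in $G-f$ for a fixed pair $f$. Let $X_j$ be the sum of $z_\gamma$ over the tree paths of length $j$ from $v$. Given the search up to level $j$, the pairs between level $j$ and the undiscovered vertices are unexposed. Since $e^{ty}-1\le y(e^t-1)$ for $y\in[0,1]$,
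\[
\E\big[e^{tX_{j+1}}\mid\text{the search up to level }j\big]\le\exp\big(d\,\E[z_e](e^t-1)X_j\big)\le e^{tX_j}.
\]
Hence $\E[e^{tX_j}]\le e^t$. By a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:bfs}
X_j\le(5/t)\log n\qquad\text{for all }v,\ f\text{ and }j .
\end{equation}

\emph{Property (P2).} Take $z_e=1/(2d)$ in \eqref{eq:bfs}. Every ball of radius $2r$ then has $O((2d)^{2r}\log n)=O(n^{\varepsilon/4}\log n)$ vertices.

\smallskip
\emph{Property (P3).} Choose a constant $\rho\in(\kappa,1)$ so close to one that $q=\Pr[\theta_e^2>\rho]$ satisfies $(2d\sqrt q)^{r/2}\le n^{-2}$. This is possible because $r=\Theta(\log n)$ and $q\to0$ as $\rho\to1$. Let $z_e=\min\{1,\theta_e^2/\rho\}$. Then $d\,\E[z_e]\le\kappa/\rho<1$. Also $\theta_e^2\le z_e$, and $\theta_e^2=\rho z_e$ whenever $\theta_e^2\le\rho$.

A path of length $j\le r$ from $v$ lies in the ball of radius $r$ around $v$. If the ball is a tree, the path belongs to the search tree of $G$. Otherwise the path omits some edge $f$ of the unique cycle, and it belongs to the search tree of $G-f$. So \eqref{eq:bfs} gives
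\[
\sum\nolimits_{\gamma\text{ of length }j\text{ from }v}z_\gamma\le(2r+1)(5/t)\log n\le(\log n)^3 ,
\]
which is the first part of (P3).

For $r/2\le j\le r$, the expected number of paths of length $j$ on which at least half of the edges have $\theta_e^2>\rho$ is at most $n(2d\sqrt q)^j\le1/n$. So with probability $1-o(1)$ there are no such paths, and every path of length between $r/2$ and $r$ has $\theta_\gamma^2\le\rho^{r/4}z_\gamma$. Thus $Q_j\le\rho^{r/4}(\log n)^3\le n^{-\delta}$ for a constant $\delta>0$.

\smallskip
\emph{Property (P4).} Let $B=2\,\E[e^{4|J|}]$. For a path $\gamma$ with $j$ vertices,
\[
\prod\nolimits_{v\in\gamma}\omega(v)\le2^j\prod\nolimits_{e\in E\text{ meeting }\gamma}2e^{4|J_e|}.
\]
At most $jn$ pairs of vertices meet $\gamma$. So the expected sum of the left side over all paths with $j$ vertices is at most
\[
n^j\,2^j\,(dB/n)^{j-1}(1+dB/n)^{jn}\le n\,(2dBe^{dB})^j .
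\]
By Markov's inequality, with probability at least $1-1/n$ this sum is at most $n^2(4dBe^{dB})^j$ for every $j$. This gives (P4) with $C_2=8dBe^{dB}$. \qed

\begin{thebibliography}{99}

\bibitem{BK} P.~Berman and M.~Karpinski. On some tighter inapproximability results. \emph{ICALP}, 1999.

\bibitem{Eft} C.~Efthymiou. On sampling symmetric Gibbs distributions on sparse random graphs and hypergraphs. arXiv:2007.07145.

\bibitem{EZ23} C.~Efthymiou and K.~Zampetakis. Broadcasting with random matrices. \emph{ICALP}, 2023.

\bibitem{EZ24} C.~Efthymiou and K.~Zampetakis. On sampling diluted spin glasses using Glauber dynamics. arXiv:2403.08921.

\bibitem{EZ26} C.~Efthymiou and K.~Zampetakis. On sampling diluted spin-glasses with unbounded interactions. arXiv:2603.22432.

\bibitem{EEGP} A.~El~Alaoui, R.~Eldan, R.~Gheissari and A.~Piana. Fast relaxation of the random field Ising dynamics. arXiv preprint, 2023.

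\bibitem{EMS} A.~El~Alaoui, A.~Montanari and M.~Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. arXiv:2203.05093.

\bibitem{Enf} P.~Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.} 8, 1969.

\bibitem{EKPS} W.~Evans, C.~Kenyon, Y.~Peres and L.~Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.} 10, 2000.

\bibitem{FK} U.~Feige and J.~Kilian. Heuristics for semirandom graph problems. \emph{J. Comput. Syst. Sci.} 63, 2001.

\bibitem{GSV} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models. arXiv:1203.2226.

\bibitem{GSZa} A.~Galanis, D.~\v{S}tefankovi\v{c} and X.~Zhang. Simulated annealing and non-reconstruction for general spin systems on random regular graphs. arXiv:2612.35408.

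\bibitem{GSZb} A.~Galanis, D.~\v{S}tefankovi\v{c} and X.~Zhang. Sampling solutions of random $k$-SAT up to the reconstruction threshold. arXiv:2612.35227.

\bibitem{GZ} A.~Galanis and X.~Zhang. Sampling colourings of $G(n,d/n)$ down to non-reconstruction. arXiv:2611.40185.

\bibitem{Gri} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GT} F.~Guerra and F.~L.~Toninelli. The high temperature region of the Viana--Bray diluted spin glass model. \emph{J. Stat. Phys.} 115, 2004.

\bibitem{HPP} N.~Huang, W.~Perkins and A.~Potechin. Hardness of sampling for the anti-ferromagnetic Ising model on random graphs. arXiv:2409.03974.

\bibitem{KMRSZ} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian and L.~Zdeborov\'a. Gibbs states and the set of solutions of random constraint satisfaction problems. \emph{PNAS} 104, 2007.

\bibitem{LMRW} K.~Liu, S.~Mohanty, A.~Rajaraman and D.~X.~Wu. Fast mixing in sparse random Ising models. \emph{FOCS}, 2024.

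\bibitem{MS} E.~Ma and T.~Schramm. Polynomial-time sampling despite disorder chaos. arXiv:2508.04133.

\bibitem{MPW} A.~Moitra, W.~Perry and A.~S.~Wein. How robust are reconstruction thresholds for community detection? \emph{STOC}, 2016.

\bibitem{SST} A.~Sinclair, P.~Srivastava and M.~Thurley. Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs. \emph{J. Stat. Phys.} 155, 2014.

\bibitem{Sly} A.~Sly. Computational transition at the uniqueness threshold. arXiv:1005.5584.

\bibitem{SS} A.~Sly and N.~Sun. The computational hardness of counting in two-spin models on $d$-regular graphs. arXiv:1203.2602.

\bibitem{WYYZ} C.~Wang, Y.~Yin, Y.~Yu and Y.~Zhang. Single-site Glauber dynamics samples solutions of random $k$-SAT up to reconstruction. arXiv:2612.37672.

\bibitem{Wei} D.~Weitz. Counting independent sets up to the tree threshold. \emph{STOC}, 2006.

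\bibitem{ZSSJ} L.~Zhou, N.~Shutty, M.~Sellke and S.~P.~Jordan. Gibbs sampling in the shattered phase by decoded quantum interferometry. arXiv:2609.40345.

\end{thebibliography}

\end{document}
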